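\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\A{{\mathbb A}}\def\F{{\mathbb F}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}
\def\sss{{\mathbb S}}\def\spm{{\sss[\pm1]}}\def\smu{{\sss[\mu_m]}}
\def\cO{{\mathcal O}}\def\cD{{\mathcal D}}\def\cN{{\mathcal N}}\def\gp{{\mathfrak p}}
\def\Spec{{\rm Spec\,}}\def\vol{{\rm vol}}\def\vv{{\rm v}}

\title{Riemann-Roch for $\overline{\Spec\cO_K}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend to all number fields the Riemann-Roch theorem with integer dimensions proved by Connes and Consani for $\Q$. For a field $K$ of degree $n$, the Euler characteristic of an Arakelov divisor equals its degree in base $3$, plus a discriminant term, plus a remainder bounded in terms of $n$ alone. The largest possible remainder is $(\frac12+o(1))\,n\log_2n$. The remainder stays bounded if linear combinations of sections may exceed the archimedean bounds by any fixed factor larger than $1$. Over $\Q$ this allowance changes no dimension. In general it is necessary: without it, the dimension of $H^0(D)$ has exact order $e^{\deg D/3}$ for every field with a complex place.
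\end{abstract}

\noindent\emph{Mathematics subject classification:} 14C40; 14G40; 11H06; 11R56; 11B30.

\section{Introduction}

The search for a Riemann-Roch theorem for number fields goes back to A. Weil \cite{Weil}. The versions that apply to an arbitrary field measure the sections of a divisor by a real number. For the logarithm of the number of sections there is an asymptotic formula \cite{Lang}, and an inequality with bounded error due to H. Gillet and C. Soul\'e \cite{GS}. For the logarithm of a theta series there is an exact identity \cite{vGS,Bost}. A. Connes and C. Consani \cite{RR} attached to an Arakelov divisor $D$ of $\Q$ two modules $H^0(D)$, $H^1(D)$ over the absolute base $\spm$. Their dimensions are \emph{integers}, namely minimal numbers of generators, and they satisfy
\begin{equation}\label{cc}
\dim_\spm H^0(D)-\dim_\spm H^1(D)=\bigg\lceil\frac{\deg D+\log2}{\log 3}\bigg\rceil'-\mathbf 1_L .
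\end{equation}
Here $\lceil\cdot\rceil'$ is the odd extension of the ceiling function and $L$ is an explicit set of degrees of finite measure. In \cite{RR1} they removed the term $\mathbf 1_L$ by working over $\sss$, in base $2$, and in \cite{Meta} they studied number systems over the bases $\smu$. To our knowledge no formula of this type has been proved for a field other than $\Q$.

Let $K$ be a number field of degree $n$, signature $(r_1,r_2)$ and discriminant $\Delta_K$, and set
\[
\kappa_K:=2^{r_1}(2\pi)^{r_2}|\Delta_K|^{-1/2}.
\]
The construction of $H^\bullet(D)$ carries over to $K$ unchanged. One point in the definition of the dimension needs attention. In \cite{RR}, a set $F$ of sections generates $H^0(D)$ if every section is a sum $\sum\alpha_ff$, with $\alpha_f\in\{0,\pm1\}$, in which the sum of the absolute values of the terms still obeys the archimedean bound imposed by $D$. We write $\dim^\epsilon_\spm H^0(D)$ for the dimension obtained when this last bound is multiplied by $e^\epsilon$, for $0\le\epsilon\le\infty$. The generators are still required to be sections of $D$. The definition of \cite{RR} is the case $\epsilon=0$, and \emph{for $K=\Q$ the dimension does not depend on $\epsilon$}. The dimension of $H^1(D)$ is exactly that of \cite{RR}. The main theorem reads as follows.

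\begin{theorem}\label{main}
For an Arakelov divisor $D$ of a number field $K$ of degree $n$, define $R(D)$ by
\begin{equation}\label{rr}
\dim^\infty_\spm H^0(D)-\dim_\spm H^1(D)=\frac{\deg D+\log\kappa_K}{\log3}+R(D).
\end{equation}
\begin{enumerate}
\item[(i)] One has, with an absolute implied constant,
\[
-\tfrac54\,n\le R(D)\le\tfrac12\,n\log_2n+O(n\log\log3n).
\]
\item[(ii)] For each $n$, as $K$ ranges over the totally real fields of degree $n$ and $D$ over their divisors,
\[
\sup R(D)=\tfrac12\,n\log_2n+O(n\log\log3n),\qquad \inf R(D)\le-n\log_32 .
\]
\end{enumerate}
\end{theorem}

Since $\kappa_\Q=2$, formula \eqref{cc} is the evaluation of $R(D)$ for $n=1$. The term $\log_3\kappa_K$ plays the role of $1-g$, and the bounds on $R(D)$ involve neither the divisor nor the discriminant. Part $(i)$ also holds for Hermitian vector bundles (Remark \ref{bundles}).

If one asks only for a bounded remainder, any $\epsilon>0$ will do, and so will other bases.

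\begin{theorem}\label{bases}
Let $\epsilon>0$. Assume that $K$ contains the group $\mu_m$ of $m$-th roots of unity and that $q=m+1$ is a prime power. Then, for every Arakelov divisor $D$ of $K$,
\[
\dim^\epsilon_\smu H^0(D)-\dim_\smu H^1(D)=\frac{\deg D+\log\kappa_K}{\log q}+O_{n,\epsilon}(1).
\]
\end{theorem}

The cases $m=2$ and $m=1$ apply to every $K$ and correspond to the bases of \cite{RR} and \cite{RR1}. It is natural to ask for more, namely an exact formula with $\epsilon=0$. No such formula of the shape \eqref{cc} exists.

\begin{theorem}\label{strict}
Fix $K$ and let $\deg D$ be large enough. Then $\dim_\spm H^1(D)=0$, and the following holds.
\begin{enumerate}
\item[(i)] If $K$ has a complex place, then $\dim^0_\spm H^0(D)\asymp_Ke^{\deg D/3}$.
\item[(ii)] If $K$ is totally real, then
\[
\frac{2(n-1)}{n\log6}\deg D-O_K(1)\le\dim^0_\spm H^0(D)\ll_K\deg D .
\]
\item[(iii)] If $K$ has at least two archimedean places, then for no $\epsilon$ is $\dim^\epsilon_\spm H^0(D)$ a function of $\deg D$ on a half-line $\deg D>d_0$.
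\end{enumerate}
\end{theorem}

Thus, with the definitions of \cite{RR} taken verbatim, $\Q$ is the only number field whose Euler characteristic is a function of the degree with at most linear growth. The slope in $(ii)$ exceeds $1/\log3$ when $n\ge6$. So for $\epsilon=0$ even the leading term of \eqref{rr} is wrong, except possibly for totally real fields of degree at most $5$. For totally real fields of degree $2\le n\le5$ we have not been able to decide whether the remainder is bounded when $\epsilon=0$. We also leave open the best constant in the lower bound for $R(D)$, which lies between $\log_32$ and $\frac54$.

The balanced ternary expansion on which \eqref{cc} rests has no exact counterpart in a general ideal, and we replace it by tools from the geometry of numbers and additive combinatorics. The integer $\dim^\infty_\spm H^0(D)$ is the $1$-span dimension \cite{CH} of the set of sections. We bound it by a covering argument of Ruzsa-Chang type \cite{TV}, and the constant $\frac12$ comes from a second moment estimate, as in the coin-weighing problem \cite{Lind}. For $H^1(D)$ we adjoin torsion points one at a time, a device of C. A. Rogers \cite{Rogers}. For imaginary quadratic fields, the order of growth in Theorem \ref{strict} $(i)$ is that of the number of vertices of the integer hull of a disc \cite{BB}, and our lower bound uses the flatness theorem in the manner of \cite{BL}.

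The paper is organized as follows. Section \ref{sec2} describes the cohomology in terms of a lattice. Sections \ref{sec3} and \ref{sec4} estimate the two dimensions and prove Theorem \ref{main} $(i)$. Section \ref{sec5} constructs the extremal divisors. Theorems \ref{bases} and \ref{strict} are proved in sections \ref{sec6} and \ref{sec7}. Appendix \ref{secA} contains an approximation result for lattices used in section \ref{sec5}.

\section{The cohomology $H^\bullet(D)$}\label{sec2}

The letter $v$ denotes an archimedean place, $d_v=[K_v:\R]$, and $|\cdot|$ is the usual absolute value of $K_v$. To $D=\sum a_\gp\{\gp\}+\sum a_v\{v\}$ we attach
\[
I:=\prod\gp^{-a_\gp},\qquad \deg D:=\sum a_\gp\log{\rm N}\gp+\sum d_va_v,\qquad N:=e^{\deg D}.
\]
Let $\widehat I$ be the closure of $I$ in the finite adeles. Following \cite[\S2 and Appendix B]{RR}, the modules $H^0(D)$ and $H^1(D)$ are the kernel and the cokernel of the addition map
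\[
\psi:HK\times H\widehat I\times\prod_v\|HK_v\|_{e^{a_v}}\longrightarrow H\A_K .
\]
Here $HA(k_+)=A^k$ for an abelian group $A$, and $\|HK_v\|_r(k_+)$ is the set of $k$-tuples with $\sum|x_j|\le r$. The cokernel is $H\A_K$ endowed with the tolerance relation $x-y\in{\rm Image}\,\psi$.

It is convenient to move the radii $e^{a_v}$ into the lattice. Let $V=\prod_vK_v$, let $B$ be the unit ball of the norm $\|x\|=\max|x_v|$, and set
\[
\Lambda=\Lambda(D):=\{(e^{-a_v}x_v)_v\mid x\in I\},\qquad E:=\Lambda\cap B.
\]
Then $E$ is the set of sections of $D$, and
\[
H^0(D)(k_+)=\Big\{(x_j)\in\Lambda^k\ \Big|\ \sum_j|x_{j,v}|\le1\ \ \forall v\Big\}.
\]
By strong approximation $\A_K/(K+\widehat I)\simeq V/\Lambda$. So $H^1(D)$ is the pullback of a tolerant module whose value on $1_+$ is the torus $V/\Lambda$, two points being related when they differ by an element of $B$. The dimension is invariant under such pullbacks \cite[Appendix A]{RR}, and the definition given there takes the following form.

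\begin{definition}\label{defn}
Let $\mu_m\subset K$ and $\cD=\mu_m\cup\{0\}$. The \emph{span} $\langle F\rangle$ of a finite set $F\subset V$ is the set of sums $\sum_F\alpha_ff$ with $\alpha_f\in\cD$.
\begin{enumerate}
\item $\dim^\epsilon_\smu H^0(D)$ is the least cardinality of a set $F\subset E$ such that every $x\in E$ can be written $x=\sum_F\alpha_ff$ with $\alpha_f\in\cD$ and $\sum_F|\alpha_ff_v|\le e^\epsilon$ for all $v$.
\item $\dim_\smu H^1(D)$ is the least cardinality of a set $F\subset V$ such that $\langle F\rangle+\Lambda+B=V$ and $f-f'\notin\Lambda+B$ for distinct $f,f'\in F$.
\end{enumerate}
\end{definition}

Except in section \ref{sec6} we take $m=2$. Clearly $\dim^\epsilon$ is non-increasing in $\epsilon$, and
\begin{equation}\label{trivial}
\dim^\epsilon_\smu H^0(D)\ge\log_{m+1}\#E .
\end{equation}
For $K=\Q$ one has $\dim^0_\spm H^0(D)=\lceil\log_3\#E\rceil$ by \cite[Proposition 3.3]{RR}. Hence in that case all the $\dim^\epsilon_\spm H^0(D)$ coincide.

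Give $V$ the euclidean norm $|x|_2^2=\sum d_v|x_v|^2$. Then $B$ contains a cube of side $2$ and lies in the euclidean ball of radius $\sqrt n$. Moreover
\begin{equation}\label{vol}
\vv:=\frac{\vol(B)}{\vol(V/\Lambda)}=\kappa_KN,\qquad\qquad \prod_v|x_v|^{d_v}\ge N^{-1}\quad\forall x\in\Lambda\setminus\{0\}.
\end{equation}
We denote by $\nu$ the measure of the image of $\frac12B$ in $V/\Lambda$, for the Haar probability measure.

\begin{lemma}\label{count}
\begin{enumerate}
\item[(i)] A translate of $\rho B$ contains at most $(2\rho+1)^n\#E$ points of $\Lambda$. A euclidean ball of radius $\rho\sqrt n$ contains at most $\big(\sqrt{2\pi e}\,(\rho+\frac12)\big)^n\#E$ of them.
\item[(ii)] One has $2^{-n}\vv\le\nu\,\#E\le(\frac32)^n\vv$.
\item[(iii)] The product of $\#E$ by those successive minima of $(\Lambda,B)$ which are $\le1$ is at most $6^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Among the lattice points to be counted, take a maximal set $Y$ with mutual distances $>1$ for $\|\cdot\|$. All the points lie in $Y+E$, and the sets $y+\frac12B$ are disjoint. Now compare volumes. In the second case use that $\vol(\frac12B)\ge1$ and that the euclidean ball of radius $\sqrt n$ has volume at most $(2\pi e)^{n/2}$.

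$(ii)$ A point of the image of $\frac12B$ has at most $\#E$ preimages in $\frac12B$, and at least $\#E$ preimages in $\frac32B$.

$(iii)$ M. Henk \cite{Henk} proved that a symmetric convex body of dimension $d$, with successive minima $\lambda_i$, contains at most $2^{d-1}\prod\lfloor2/\lambda_i+1\rfloor$ lattice points. Apply this in the real span of $E$.
\end{proof}

\section{The dimension of $H^0(D)$}\label{sec3}

\begin{proposition}\label{h0}
There is an absolute constant $C$ such that, whenever $e^\epsilon\ge Cn\log2n$,
\[
0\le\dim^\epsilon_\spm H^0(D)-\log_3\#E\le\tfrac12\,n\log_2n+O(n\log\log3n).
\]
\end{proposition}

\begin{proof}
The lower bound is \eqref{trivial}. Let $\lambda_1,\dots,\lambda_r$ be the successive minima that are $\le1$, attained by independent vectors $w_1,\dots,w_r\in E$. Define integers $s_i\ge1$ by $3^{s_i-1}\le\lambda_i^{-1}<3^{s_i}$, and set $s=\sum s_i$ and
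\[
G:=\{3^jw_i\mid0\le j<s_i\}\subset E,\qquad Q:=\Big\{\sum k_iw_i\ \Big|\ k_i\in\Z,\ 0\le k_i\le\tfrac12(3^{s_i}-1)\Big\}.
\]
Then $\#G=s$ and $\#Q\ge2^{-n}3^s$, and the balanced ternary expansion gives $\langle G\rangle=Q-Q$. By Lemma \ref{count} $(iii)$, the ratio $X:=3^{-s}\#E$ is at most $6^n$.

Let $F\subset E$ be maximal with the property that the sums
\begin{equation}\label{sums}
y+\sum_{f\in Z}f,\qquad y\in Q,\quad Z\subset F,
\end{equation}
are pairwise distinct, and let $k=\#F$. The set $F$ does not meet $Q-Q$, hence does not meet $G$. If $x\in E\setminus F$, then adjoining $x$ to $F$ creates a coincidence in which $x$ occurs on exactly one side. Therefore $x\in\langle F\rangle+Q-Q$. It follows that $E\subset\langle F\cup G\rangle$.

To bound $k$, let $Y$ be uniformly distributed on the $2^k\#Q$ lattice points \eqref{sums}. It is a sum of at most $n+k$ independent random vectors. Each of them stays in a segment of euclidean length at most $\frac32\sqrt n$, so has variance at most $n$. By Chebyshev's inequality, at least half of the values of $Y$ lie in a euclidean ball of radius $\sqrt{2n(n+k)}$. Lemma \ref{count} $(i)$ then gives $2^{k-1}\#Q\le8^n(n+k)^{n/2}\#E$, whence
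\begin{equation}\label{kbound}
2^k\le32^n(n+k)^{n/2}X .
\end{equation}
As $X\le6^n$, this forces $k=O(n\log2n)$. Using \eqref{kbound} once more,
\[
s+k\le\log_3\#E+(\log_2X-\log_3X)+5n+\tfrac n2\log_2(n+k).
\]
The term in parentheses increases with $X$, so it is at most $O(n)$. The last term is at most $\frac12n\log_2n+O(n\log\log3n)$. Finally $\sum_{F\cup G}\|f\|\le k+\frac32n\le Cn\log2n$, so the condition on absolute values in Definition \ref{defn} holds.
\end{proof}

\section{The dimension of $H^1(D)$}\label{sec4}

We shall use twice that multiplication by an integer $k\ge1$ on a torus of dimension $n$ multiplies the measure of a compact set by at most $k^n$.

\begin{proposition}\label{h1}
One has $-n\log_32\le\dim_\spm H^1(D)+\log_3\nu\le n(\log_23-1)$.
\end{proposition}

\begin{proof}
The image of $B$ in $V/\Lambda$ has measure at most $2^n\nu$. If $F$ generates, then $3^{\#F}$ of its translates cover the torus. This proves the lower bound.

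Set $\Lambda_0=\Lambda$. As long as this is possible, choose
\[
t_j\in\tfrac13\Lambda_{j-1}\setminus(\Lambda_{j-1}+B),\qquad\text{and put}\quad\Lambda_j:=\Lambda_{j-1}+\{0,\pm t_j\}.
\]
Then $\Lambda_j$ is a lattice, and the three translates of $\Lambda_{j-1}+\frac12B$ by $0,\pm t_j$ are disjoint. So the image of $\Lambda_j+\frac12B$ in $V/\Lambda$ has measure $3^j\nu$, and the process stops at some $j=s$. At that stage $\frac13\Lambda_s\subset\Lambda_s+B$. Iterating gives $3^{-i}\Lambda_s\subset\Lambda_s+\frac32B$ for all $i$, and by density $V=\Lambda_s+\frac32B$. Thus multiplication by $3$ maps the image of $\frac12B$ in $V/\Lambda_s$ onto that torus. Hence $y:=3^s\nu$ lies in $[3^{-n},1]$.

Next, as long as this is possible, choose $f_i\notin\langle f_1,\dots,f_{i-1}\rangle+\Lambda_s+B$. The $2^i$ translates of $\Lambda_s+\frac12B$ by the subset sums of $f_1,\dots,f_i$ are disjoint. So this second process stops at some $i=k$ with $2^ky\le1$.

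The set $F=\{t_1,\dots,t_s,f_1,\dots,f_k\}$ satisfies $\langle F\rangle+\Lambda+B=V$. By construction no element of $F$ is congruent to an earlier one modulo $\Lambda+B$. Finally
\[
s+k+\log_3\nu\le\log_3y-\log_2y\le n(\log_23-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} $(i)$]
One has $\log_32+\log_23-1<\frac54$. So Proposition \ref{h1} and Lemma \ref{count} $(ii)$ give
\begin{equation}\label{half}
-\tfrac54\,n\le\log_3\#E-\dim_\spm H^1(D)-\log_3\vv\le n .
\end{equation}
Add the inequalities of Proposition \ref{h0} and use \eqref{vol}.
\end{proof}

\begin{remark}\label{bundles}
The proof works with $\dim^\epsilon$ in place of $\dim^\infty$ as soon as $e^\epsilon\ge Cn\log2n$. It uses only that $\Lambda$ is a lattice and that $B$ is a product of euclidean balls. It therefore applies to any Hermitian vector bundle on $\overline{\Spec\cO_K}$. In that case $n$ is the rank over $\Z$ and the main term is $\log_3\big(\vol(B)/\vol(V/\Lambda)\big)$.
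\end{remark}

\section{Optimality of the remainder}\label{sec5}

In this section $V=\R^n$ and $B=[-1,1]^n$. We look for a lattice with few points in $B$, none of which can be spared as a generator. The next lemma will show that they cannot.

\begin{lemma}\label{binary}
Let $G\subset\{\pm2^j\mid0\le j<b\}$ be such that $2^j\in\langle G\rangle$ for all $j<b$. Then $\#G\ge b$.
\end{lemma}

\begin{proof}
Let $c_j=\#(G\cap\{\pm2^j\})$ and $s_j=\sum_{l<j}c_l2^l$. Suppose that $c_j=0$. Reducing a representation of $2^j$ modulo $2^{j+1}$ shows that $s_j\ge2^j$. Let $i<j$ be the previous index with $c_i=0$, or $i=-1$ if there is none. Then $s_{i+1}<2^{i+1}$. If $c_l\le1$ for all $i<l<j$, we would get $s_j<2^j$. Hence $c_l=2$ for some $l$ in this range. So there are at least as many indices with $c_l=2$ as with $c_l=0$.
\end{proof}

\begin{proposition}\label{extremal}
For large $n$ there is a lattice $\Lambda\subset\R^n$, with no point on the boundary of $B$, such that $E=\Lambda\cap B$ has at most $n^2$ elements and every $F\subset E$ with $E\subset\langle F\rangle$ satisfies
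\[
\#F\ge\tfrac12\,n\log_2n-O(n\log\log n).
\]
\end{proposition}

\begin{proof}
Let $b$ be the largest integer with $4^b\le n/(\log n)^4$. Put $n_1=\lceil n/\log n\rceil$ and $n_0=n-n_1$. In $\Z^{n_0}$, with basis $(e_i)$, consider
\[
P:=\{0\}\cup\{\pm2^je_i\mid0\le j<b\},\qquad T:=\Big\{z\ \Big|\ \sum z_i^2<4^b\Big\}.
\]
Since $\sum|z_i|<4^b$ on $T$, one has $\#T\le(2n+1)^{4^b}$. The matrix $H$ of size $n_0$ with entries $(\cos+\sin)(2\pi ik/n_0)$ is $\sqrt{n_0}$ times an orthogonal matrix. Let $A=\frac432^{-b}H$. Then
\begin{equation}\label{hartley}
z\in P\ \Longrightarrow\ \|Az\|\le\tfrac{2\sqrt2}3<1,\qquad\qquad\|Az\|\le1\ \Longrightarrow\ z\in T .
\end{equation}
The remaining $n_1$ coordinates will eliminate $T\setminus P$. Write $d(t)$ for the distance from $t$ to $\Z$. We claim that there are $\theta_l\in\R^{n_0}$ and $0<\delta_l<\frac12$, for $1\le l\le n_1$, such that
\begin{equation}\label{sep}
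d(\theta_l\cdot z)<\delta_l\quad\forall z\in P,\ \forall l,\qquad\qquad\forall z\in T\setminus P\ \ \exists l:\ d(\theta_l\cdot z)>\delta_l .
\end{equation}

First let $0<a<2^b$ be an integer which is not a power of $2$, and take $\theta=(\frac1{2a},\dots,\frac1{2a})$. Then $d(\theta\cdot z)$ equals $\frac12$ for $z=\pm ae_i$, and is $<\frac12$ on $P$. With suitable $\delta_l$, fewer than $2^b\le n_1/2$ such vectors eliminate all the $z\in T\setminus P$ with a single non-zero coordinate.

For the other indices $l$ put $\delta_l=\frac12-\eta$, where $\eta=1/(20b)$. The set
\[
\Omega=\{t\in[0,1)\mid d(2^jt)<\tfrac12-\eta\ \text{ for all }0\le j<b\}
\]
has measure at least $\frac9{10}$. Choose all the coordinates of these $\theta_l$ independently and uniformly in $\Omega$. The first condition in \eqref{sep} then holds. If $z_i\ne0$, the law of $z_i\theta_{l,i}$ in $\R/\Z$ has a density bounded by $c=\frac{10}9$. For two such densities $g,h$ one has $(c-g)*(c-h)\ge0$, that is $g*h\ge2c-c^2>\frac12$. Hence, if $z$ has at least two non-zero coordinates, $d(\theta_l\cdot z)>\delta_l$ with probability at least $\eta$. The probability that \eqref{sep} fails is thus at most $\#T\,e^{-\eta n_1/2}$. This is $<1$, because $\log\#T\ll n/(\log n)^3$ while $\eta n_1\gg n/(\log n)^2$. The claim follows.

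Now let
\[
\Lambda:=\Big\{\Big(Az,\big(\delta_l^{-1}(\theta_l\cdot z+y_l)\big)_l\Big)\ \Big|\ z\in\Z^{n_0},\ y\in\Z^{n_1}\Big\}.
\]
By \eqref{hartley} and \eqref{sep}, the homomorphism $\Lambda\to\Z^{n_0}$ given by $z$ maps $E$ bijectively onto $P$, and $E$ lies in the interior of $B$. If $F\subset E$ and $E\subset\langle F\rangle$, then Lemma \ref{binary} applied to each coordinate $z_i$ gives $\#F\ge n_0b=\frac12n\log_2n-O(n\log\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} $(ii)$]
For the supremum we may assume $n$ large. Let $\Lambda$ be as in Proposition \ref{extremal}. For $g\in GL_n(\R)$ close to $1$ one has $g\Lambda\cap B=gE$, so $g\Lambda$ has the same properties. By Proposition \ref{dense} we can arrange that $g\Lambda=\Lambda(D)$ for a divisor $D$ of a totally real field of degree $n$. Then \eqref{half} gives
\[
R(D)\ge\dim^\infty_\spm H^0(D)-\log_3\#E-\tfrac54n\ge\tfrac12\,n\log_2n-O(n\log\log n).
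\]
For the infimum take $\Lambda(D)$ close to $t\Z^n$, where $1<t<2$. Then $E=\{0\}$ and $\Lambda(D)+B=V$, so both dimensions vanish. Hence $R(D)$ is close to $-n\log_3(2/t)$. Let $t\to1$.
\end{proof}

\section{Arbitrary $\epsilon>0$ and the bases $\smu$}\label{sec6}

We keep the hypotheses of Theorem \ref{bases}. Let $\cO=\Z[\mu_m]$, of rank $\phi\le n$ over $\Z$. Since $\F_q^\times$ is cyclic of order $m$, there is a prime $\gp$ of $\cO$ such that $\cD=\mu_m\cup\{0\}$ is a system of representatives of $\cO/\gp\simeq\F_q$. By the finiteness of the class number and the unit theorem,
\begin{equation}\label{basis}
\text{for all $j\in\Z$, the ideal $\gp^j$ has a $\Z$-basis whose conjugates are all $O(q^{j/\phi})$.}
\end{equation}
As $m$ is bounded in terms of $n$, the constant depends only on $n$. The lattice $\Lambda$ is an $\cO$-module and $B$ is invariant under $\mu_m$. Theorem \ref{bases} follows from Lemma \ref{count} $(ii)$, \eqref{vol} and the next two statements.

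\begin{proposition}
One has $\dim^\epsilon_\smu H^0(D)=\log_q\#E+O_{n,\epsilon}(1)$.
\end{proposition}

\begin{proof}
By \eqref{trivial} only the upper bound is at issue. Choose $w_1,w_2,\dots$ in $E$, each of minimal norm $\lambda_i$ outside the $\Q(\mu_m)$-span of the previous ones, until $E$ is exhausted. The successive minima which are $\le1$ are the $\lambda_i$, each repeated $\phi$ times. So $\#E\le6^n\prod\lambda_i^{-\phi}$.

Let $0<\eta<1$, and let $s_i$ be the number of integers $j\ge0$ with $q^{j/\phi}\lambda_i\le\eta$. By \eqref{basis} choose $\pi_j\in\gp^j\setminus\gp^{j+1}$ with conjugates $O(q^{j/\phi})$, and set
\[
G:=\{\pi_jw_i\mid0\le j<s_i\},\qquad Q:=\langle G\rangle,\qquad\Lambda':=\bigoplus\gp^{s_i}w_i .
\]
Then $\sum_G\|g\|\le C_1\eta$, with $C_1$ depending only on $n$. Fix $\eta$ such that $4C_1\eta\le\min(1,e^\epsilon-1)$. The $q^{\#G}$ sums in $Q$ form a system of representatives of $\big(\bigoplus\cO w_i\big)/\Lambda'$, and they lie in $E$. Since $q^{s_i}>(\eta/\lambda_i)^\phi$, we obtain
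\[
(\eta/6)^n\,\#E\le\#Q=q^{\#G}\le\#E .
\]

Let $G'=\Lambda'\cap3C_1\eta B$. It is disjoint from $G$. The sum $G'+Q$ is direct and contained in $E$, so $\#G'\le(6/\eta)^n$. Each element of $Q-Q$ is congruent modulo $\Lambda'$ to an element of $Q$, so $Q-Q\subset G'+Q$.

Let $G''$ be a maximal subset of $E\setminus(G\cup G')$ such that the translates $h+Q$, $h\in G''$, are disjoint. These translates lie in $2B$, so Lemma \ref{count} $(i)$ gives $\#G''\le(30/\eta)^n$. By maximality every $x\in E\setminus(G\cup G')$ lies in $G''+Q-Q\subset G''+G'+Q$. The norms of the terms in the resulting expression add up to at most $1+4C_1\eta\le e^\epsilon$. Thus $G\cup G'\cup G''$ generates.
\end{proof}

\begin{proposition}
One has $\dim_\smu H^1(D)=-\log_q\nu+O_n(1)$.
\end{proposition}

\begin{proof}
The lower bound is proved as in Proposition \ref{h1}. Starting from $\Lambda_0=\Lambda$, choose as long as possible $t_j\in\gp^{-1}\Lambda_{j-1}\setminus(\Lambda_{j-1}+B)$, and put $\Lambda_j=\Lambda_{j-1}+\cO t_j=\Lambda_{j-1}+\cD t_j$. The difference of two distinct elements of $\cD t_j$ is congruent modulo $\Lambda_{j-1}$ to an element of $\mu_mt_j$. So the $q$ corresponding translates of $\Lambda_{j-1}+\frac12B$ are disjoint. The process therefore stops at some $j=s$ with $q^s\nu\le1$, and then $\gp^{-1}\Lambda_s\subset\Lambda_s+B$.

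Multiplying this inclusion by the elements of the basis \eqref{basis} of $\gp^{-j}$ and adding, we get
\[
\gp^{-j-1}\Lambda_s\subset\gp^{-j}\Lambda_s+O(q^{-j/\phi})B\qquad\forall j\ge0 .
\]
The union of the $\gp^{-j}\Lambda_s$ is dense, hence $V=\Lambda_s+C_2B$ with $C_2$ depending only on $n$. Let $G$ be a maximal subset of $C_2B$ containing $0$ whose distinct elements never differ by an element of $\Lambda_s+B$. Then $\#G\le(2C_2+1)^n$ and $V=G+\Lambda_s+B$. The set $\{t_1,\dots,t_s\}\cup(G\setminus\{0\})$ satisfies both conditions of Definition \ref{defn}.
\end{proof}

\section{The case $\epsilon=0$}\label{sec7}

In this section $K$ is fixed, the implied constants may depend on $K$, and $N$ is large. A sum $\sum x_j$ of lattice points is called \emph{admissible} if $\sum_j|x_{j,v}|\le1$ for all $v$. Let $\Lambda^*$ be the lattice dual to $\Lambda$ for the trace form. For a family $\rho=(\rho_v)$ of positive numbers, let $\rho B$ be the polydisc with these radii, and put $|\rho|=\prod\rho_v^{d_v}$.

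\begin{lemma}\label{boxes}
\begin{enumerate}
\item[(i)] Every translate of $\rho B$ contains $\ll1+N|\rho|$ points of $\Lambda$. There is a constant $C_0$ such that it contains $\gg N|\rho|$ of them whenever $N|\rho|\ge C_0$.
\item[(ii)] The polydisc $\rho B$ contains $\ll|\rho|/N$ non-zero points of $\Lambda^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lattice $\rho^{-1}\Lambda$ comes from a divisor of degree $\log(N|\rho|)$, and $\Lambda^*$ from a divisor of degree $\log(|\Delta_K|/N)$. The group of Arakelov divisor classes of degree $0$ is compact. So for any divisor the minimal norm and the covering radius of the lattice are both $\asymp e^{-\deg/n}$. Both statements follow.
\end{proof}

In particular $\Lambda+B=V$ for $N\ge C_0$, so that $\dim_\spm H^1(D)=0$. The next lemma allows us to repeat generators.

\begin{lemma}\label{repeat}
Let $F\subset E\setminus\{0\}$. There is a set $F'\subset E$, with $\#F'\le\sum_F\log_2(2/\|f\|)$, such that every admissible sum of elements of $F$, repetitions allowed, equals an admissible sum of distinct elements of $F'$.
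\end{lemma}

\begin{proof}
Take $F'=E\cap\{2^jf\mid f\in F,\ j\ge0\}$. Replacing two equal terms by their sum preserves admissibility and shortens the expression.
\end{proof}

\subsection{Fields with a complex place}

\begin{proof}[Proof of the lower bound in Theorem \ref{strict} $(i)$]
Fix a complex place $v$, and let $\delta=CN^{-2/3}$ with $C$ a large constant. For $\varphi\in\R/2\pi\Z$ consider the convex body
\[
B_\varphi=\big\{x\in B\ \big|\ 1-2\delta\le{\rm Re}(e^{-i\varphi}x_v)\le1-\delta,\ \ |{\rm Im}(e^{-i\varphi}x_v)|\le\sqrt\delta\big\}.
\]
The rectangle so defined in $K_v$ lies in the unit disc. The flatness theorem (see \cite{KL}) states that a convex body without lattice points has width $O_n(1)$ with respect to some non-zero vector of the dual lattice. So if $B_\varphi\cap\Lambda=\emptyset$, there is $y\in\Lambda^*\setminus\{0\}$ with
\[
|y_w|\ll1\quad(w\ne v),\qquad|y_v|\ll\delta^{-1},\qquad|{\rm Im}(e^{i\varphi}y_v)|\ll\delta^{-1/2}.
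\]
By Lemma \ref{boxes} $(ii)$ there are $\ll r^2/N$ such vectors with $r/2<|y_v|\le r$. Each of them accounts for a set of $\varphi$ of measure $\ll\delta^{-1/2}/r$. Summing over the dyadic $r\ll\delta^{-1}$, the set of $\varphi$ with $B_\varphi\cap\Lambda=\emptyset$ has measure $\ll\delta^{-3/2}/N=C^{-3/2}$. We choose $C$ so that this is less than $\pi$.

Let $F$ generate, and let $x=\sum\alpha_ff$ be an admissible expression of a point of $B_\varphi\cap\Lambda$. Then $\sum{\rm Re}(e^{-i\varphi}\alpha_ff_v)\ge(1-2\delta)\sum|\alpha_ff_v|$. So for some $f\in F$ the angle $\varphi$ is within $O(\sqrt\delta)$ of the argument of $\pm f_v$. Hence $\#F\gg\delta^{-1/2}\gg N^{1/3}$.
\end{proof}

For the upper bound we separate the sections according to their distance from the boundary at the complex places. Those which are very close to it are counted by the classical method for the circle problem.

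\begin{lemma}\label{shell}
Let $0<\delta_v\le1$ be given for the complex places $v$, and let $\Pi=\prod\delta_v$. The number of $x\in E$ with $|x_v|\ge1-\delta_v$ at all complex places is $\ll N\Pi+\Pi^{-1/2}$.
\end{lemma}

\begin{proof}
At each place fix a smooth function $\chi\ge0$ with compact support, equal to $1$ on $|z|\le2$. At a real place let $g_v=\chi$. At a complex place let $g_v$ be the convolution of the arc length measure on the unit circle with $\delta_v^{-1}\chi(\cdot/\delta_v)$. Then $g=\bigotimes g_v$ is $\ge1$ at the points to be counted. The Fourier transform of arc length is $O((1+|y|)^{-1/2})$. Hence
\[
|\widehat g(y)|\ll\prod_{v\ \rm real}(1+|y_v|)^{-4}\prod_{v\ \rm complex}\delta_v(1+|y_v|)^{-1/2}(1+\delta_v|y_v|)^{-4}.
\]
By Poisson summation the count is $\ll N\sum_{\Lambda^*}|\widehat g(y)|$. The term $y=0$ contributes $O(N\Pi)$. Group the other terms according to dyadic $\rho_v\ge1$ with $1+|y_v|\asymp\rho_v$. By Lemma \ref{boxes} $(ii)$ their contribution is
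\[
\ll\sum_\rho\ \prod_{v\ \rm real}\rho_v^{-3}\prod_{v\ \rm complex}\delta_v\rho_v^{3/2}(1+\delta_v\rho_v)^{-4}\ll\Pi^{-1/2}.\qedhere
\]
\end{proof}

The other sections are sums of lattice points which are nearly aligned with them.

\begin{lemma}\label{cones}
Let $\omega_v\in[N^{-2/3},1]$ be given for the complex places $v$, with $\prod\omega_v\ge N^{-2/3-1/(30n)}$. There is a set of $O(N^{1/3})$ elements of $E$ such that every $x\in E$ with $|x_v|\le1-\omega_v$ at all complex places is an admissible sum of distinct elements of this set.
\end{lemma}

\begin{proof}
Put $\omega_v=1$ at the real places, and $\sigma=N^{-1/(10n)}$. With a small absolute constant $c\le\frac1{10}$, set
\[
\tau_v(r):=c\min(1,\omega_v^{1/2}r^{-1/4})\qquad(0<r\le1).
\]
Then $\tau_v(r)\ge c\,\omega_v^{1/2}$ and $r\tau_v(r)^2\le c^2\omega_vr^{1/2}$. Since $N\sigma^{2n}\prod\omega_v\to\infty$, Lemma \ref{boxes} shows that
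\begin{equation}\label{exist}
\text{every polydisc with radii $\gg\sigma^2\omega_v^{1/2}$ contains a point of $\Lambda$.}
\end{equation}
We shall also need the following estimate. Let $v$ be a place and $r=(r_w)$ a family in $(0,1]$ with $r_w\le3\sigma$ for $w\ne v$. Expanding the product of the inequalities $\tau_w(r_w)^{-1}\ll1+\omega_w^{-1/2}r_w^{1/4}$ gives
\begin{equation}\label{size}
\prod_{w\ \rm complex}\tau_w(r_w)^{-1}\ll1+N^{1/3}r_v^{1/4}+\sigma^{1/4}\prod_w\omega_w^{-1/2}\ll N^{1/3}r_v^{1/4}+N^{1/3-1/(120n)}.
\end{equation}
The \emph{loss} at $v$ of a decomposition $x=\sum x_j$ is $\sum|x_{j,v}|-|x_v|$. Losses add up when a term is decomposed further.

\smallskip\noindent\emph{Step 1: splitting off one term.}
Let $r_v\in[\sigma^2,1]$ for all $v$. By \eqref{exist} there is a set $\cN(r)\subset\Lambda$, of cardinality $\ll\prod_{v\ \rm complex}\tau_v(r_v)^{-1}$, with the following property. For every $u\in V$ with all $|u_v|=1$, some $f\in\cN(r)$ satisfies $|f_v-r_vu_v|\le r_v\tau_v(r_v)$ for all $v$.

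Suppose that, at some place, $|x_v|\ge2r_v$ and $u_v=x_v/|x_v|$. Then
\begin{equation}\label{decrease}
|x_v|-1.1\,r_v\le|x_v-f_v|\le|x_v|-0.9\,r_v .
\end{equation}
The loss of $x=f+(x-f)$ at $v$ is zero if $v$ is real. If $v$ is complex, the inequality $|a+ib|\le a+b^2/(2a)$, for $a>0$, shows that the loss is at most $2r_v\tau_v(r_v)^2\le2c^2\omega_vr_v^{1/2}$.

\smallskip\noindent\emph{Step 2: reduction to size $\sigma$.}
Let $x\ne0$ be as in the statement. Call $v$ \emph{small} if $|x_v|<\frac12$ for this initial $x$. First subtract from $x$ an element of $\cN(r)$ with all $r_v=3\sigma$. Here we take $u_v=-x_v/|x_v|$ at the small places and $u_v=x_v/|x_v|$ at the others. All the coordinates of the difference have absolute value in $[2\sigma,1]$, and the loss at a small place is at most $7\sigma$.

Denote the current difference again by $x$. As long as some $|x_v|>2\sigma$, apply Step 1 with $r_v$ the power of $2$ in $(|x_v|/4,|x_v|/2]$, with $r_w=\sigma^2$ for $w\ne v$, and with $u_w=x_w/|x_w|$ at all places. By \eqref{decrease} this multiplies $|x_v|$ by a factor in $[0.45,0.78]$, and lowers each other $|x_w|$ by at most $1.1\sigma^2$. So there are $O(\log N)$ steps, throughout which all the coordinates stay above $\sigma/2$. At the end they all have absolute value in $[\sigma/2,2\sigma]$.

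At a given place, the sum of the $r_v^{1/2}$ over all steps is at most a geometric series plus $O(\sigma\log N)$. Apart from the term $7\sigma$ at the small places, the total loss is therefore zero at a real place and at most an absolute constant times $c^2\omega_v$ at a complex place. By \eqref{size}, the set $F_1$ of all the terms used, over all $x$, satisfies
\[
\sum_{F_1}\log_2(2/\|f\|)\ll\sum_{0\le j\ll\log N}(j+1)\big(N^{1/3}2^{-j/4}+N^{1/3-1/(120n)}\big)\ll N^{1/3}.
\]

\smallskip\noindent\emph{Step 3: points of size $\sigma$.}
If $k$ elements of $E$ have distinct subset sums, then $2^k\le(2k+1)^n\#E$. So $k\le L$ for some $L\asymp\log N$. Write $\tau_v=\tau_v(\sigma)$. Divide the lattice points with all $|x_v|\in[\sigma/2,2\sigma]$ into $\ll L^n\prod_{v\ \rm complex}\tau_v^{-1}$ classes, in such a way that any $x,x'$ in one class satisfy
\[
|{\rm Re}(x_v/x'_v)-1|\le\frac1{10L},\qquad|{\rm Im}(x_v/x'_v)|\le\frac{\tau_v}{10L}\qquad\forall v .
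\]
Fix $x'$ in a class. Among the differences $x-x'$, with $x$ in the class, let $G$ be a maximal set with distinct subset sums, and let $k=\#G\le L$. By maximality each of these differences is of the form $\sum_G\alpha_gg$ with $\alpha_g\in\{0,\pm1\}$. By \eqref{exist} choose $h\in\Lambda$ with $|h_v/x'_v-1/(2L)|\le\tau_v/(10L)$ for all $v$. Then
\[
x=(x'-kh)+\sum_{g\in G}(h+\alpha_gg).
\]
After division by $x'_v$, each $h+\alpha_gg$ has real part at least $3/(10L)$ and imaginary part at most $\tau_v/(5L)$ in absolute value. For $x'-kh$ the corresponding bounds are $\frac25$ and $\tau_v/10$. So at $v$ every term makes an angle at most $\tau_v$ with $x'_v$. The loss is zero at a real place, and at most $2\sigma(1/\cos\tau_v-1)\le2c^2\omega_v$ at a complex place. Each class uses at most $3L+1$ terms, all of norm at least $\sigma^2$. By \eqref{size}, the set $F_2$ of all these terms satisfies $\sum_{F_2}\log_2(2/\|f\|)\ll N^{1/3}$.

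\smallskip
For $c$ small enough, the total loss is less than $\frac12$ at a small place. At the other places it is zero if $v$ is real and at most $\omega_v$ if $v$ is complex. So the decomposition is admissible, and Lemma \ref{repeat} applied to $F_1\cup F_2$ ends the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{strict} $(i)$]
Let $\xi=1/(30n^2)$, so that $\frac23$ is a multiple of $\xi$. For $x\in E$ and $v$ complex, let $b_v$ be the largest multiple of $\xi$ in $[0,\frac23]$ with $1-|x_v|\le N^{-b_v}$. There are $O(1)$ possible families $(b_v)$.

If $\sum b_v\ge\frac23$, lower the $b_v$ to non-negative values with sum $\frac23$. Lemma \ref{shell} with $\delta_v=N^{-b_v}$ shows that there are $O(N^{1/3})$ such $x$, and we take them all as generators. If $\sum b_v<\frac23$, then Lemma \ref{cones} applies to $x$ with $\omega_v=N^{-b_v-\xi}$.
\end{proof}

\subsection{Totally real fields}

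\begin{proof}[Proof of Theorem \ref{strict} $(ii)$]
Let $r=(C_0/N)^{1/n}$ and $M=\lfloor1/(4r)\rfloor$. Given $x\in E$, choose lattice points $y_j$ with $\|y_j-jx/M\|\le r$, where $y_0=0$ and $y_M=x$. Each difference $y_j-y_{j-1}$ is within $1/(2M)$ of $x/M$. If $|x_v|\ge\frac12$, none of the differences has the sign opposite to that of $x_v$. If $|x_v|<\frac12$, their absolute values at $v$ add up to at most $1$. So $x=\sum(y_j-y_{j-1})$ is admissible. The non-zero terms belong to the set of the $O(1)$ lattice points of norm $\asymp N^{-1/n}$, and Lemma \ref{repeat} gives $O(\log N)$ generators.

For the lower bound let $F\subset E\setminus\{0\}$ generate. Put $k=\#F$, $\ell=\log_3N$ and $t_v(f)=-\log_3|f_v|\ge0$. By \eqref{vol} one has $\sum_vt_v(f)\le\ell$. Let $k_v(t)$ be the number of $f\in F$ with $t_v(f)\le t$.

For $0\le t\le\ell-O(1)$ there are $\gg3^{\ell-t}$ sections with $x_v\ge1-3^{-t}$. An admissible expression of such a section contains no term with $\alpha_ff_v\le-3^{-t}$. So each of the $k_v(t)$ generators with $|f_v|\ge3^{-t}$ has only two possible coefficients. With $\beta=1-\log_32$ this gives $3^{\ell-t}\ll3^{k-\beta k_v(t)}$, that is
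\[
\beta k_v(t)\le t+k-\ell+O(1).
\]
This inequality is trivial for larger $t$. Hence the $j$-th smallest value of $t_v$ on $F$ is at least $\beta j-(k-\ell)-O(1)$. Summing over $j$ and $v$, and dividing by $k$, we get
\[
\ell\ge n\big(\tfrac12\beta k-k+\ell\big)-O(1).
\]
Since $1-\beta/2=\frac12\log_36$, this is the stated bound.
\end{proof}

\subsection{Dependence on the divisor class}

\begin{proof}[Proof of Theorem \ref{strict} $(iii)$]
Consider the divisors $D=\sum a_v\{v\}$. When $(a_v)$ stays in a compact set, only finitely many elements of $\cO_K$ occur as sections. Then $\dim^\epsilon_\spm H^0(D)$ is determined by finitely many comparisons of the $a_v$ with constants. So the dimension is locally constant outside a locally finite union of hyperplanes $a_v={\rm const}$. When there are at least two places, no hyperplane $\deg D=d$ is contained in this union. If the dimension were a function of the degree on a half-line, that function would thus be locally constant, hence constant. This contradicts \eqref{trivial}, since $\#E\to\infty$.
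\end{proof}

\appendix
\section{Approximation of lattices by divisors}\label{secA}

\begin{proposition}\label{dense}
For each $n\ge1$, the lattices $\Lambda(D)$ attached to the divisors of the totally real fields of degree $n$ are dense in the space of all lattices of $\R^n$.
\end{proposition}

The case $n=1$ is clear. For $n\ge2$ we combine K. Kedlaya's idea \cite{Ked} of using polynomials with rational critical points with the following theorem of N. Shah \cite[Theorem 1.2]{Shah}. Put
\[
a_t={\rm diag}(e^{(n-1)t},e^{-t},\dots,e^{-t}),\qquad U(\xi)=\begin{pmatrix}1&\xi\\0&1_{n-1}\end{pmatrix}\quad(\xi\in\R^{n-1}).
\]
If $\varphi$ is an analytic curve on a compact interval, whose image lies in no proper affine subspace of $\R^{n-1}$, then the curves $s\mapsto a_tU(\varphi(s))\Z^n$ become equidistributed in the space of unimodular lattices as $t\to\infty$.

\begin{proof}
Let $Y$ be the closure of the set of the $\Lambda(D)$, the real places being taken in any order. It is invariant under positive diagonal matrices.

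There is a monic $P\in\Z[x]$ of degree $n$ with $n$ distinct real roots, integral critical points, and distinct critical values $b_1,\dots,b_{n-1}$. Indeed, having distinct critical values is a non-empty Zariski open condition. So one can satisfy it by a polynomial with distinct real roots, perturb the critical points and the constant term to rational numbers, and rescale the variable. Let $s_0$ be a root of $P$. For $s$ near $s_0$ the polynomial $P(x)-P(s)$ has distinct real roots $\xi_1(s)=s,\xi_2(s),\dots,\xi_n(s)$. Let $W(s)$ be the matrix with entries $\xi_i(s)^j$, $0\le j<n$. We first show that
\begin{equation}\label{vand}
W(s)\Z^n\in Y\qquad\text{for $s$ near $s_0$.}
\end{equation}

Let $J$ be a small interval near $0$. Let $Q$ be the product of the primes which are $\le n$ or divide some $b_i-b_j$, $i\ne j$. Let $u=Q\ell$, with $\ell$ a large prime. There are $\ell|J|+O(1)$ integers $y\in uJ$ with $y\equiv1\bmod Q$, and $O(1)$ of them are divisible by $\ell$. The number of those for which some $ub_i-y$ is not squarefree is at most
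\[
(n-1)\,\ell|J|\sum_{p>n}p^{-2}+O(\sqrt\ell)\le\frac{n-1}n\,\ell|J|+O(\sqrt\ell).
\]
So we can choose $y\in uJ$ prime to $u$, with all the $ub_i-y$ squarefree.

Let $\theta$ be a root of $uP(x)-y$. At each prime $p\mid u$ the reciprocal polynomial is Eisenstein. Hence $K=\Q(\theta)$ has degree $n$, and it is totally real. Put $I=\sum_{0\le j<n}\Z\theta^j$. For $p\mid u$ one has
\[
I\otimes\Z_p=\theta^{n-1}\Z_p[\theta^{-1}]=\theta^{n-1}(\cO_K\otimes\Z_p).
\]
For $p\nmid u$, the discriminant $\pm n^n\prod(b_i-y/u)$ of $P-y/u$ has valuation at most $1$, so $I\otimes\Z_p=\Z_p[\theta]=\cO_K\otimes\Z_p$. Thus $I$ is a fractional ideal of $\cO_K$. Its image in $\R^n$ is $W(s)\Z^n$, where $P(s)=y/u\in J$. As $J$ is arbitrary, \eqref{vand} follows.

Now let $\varphi(s)=(s,s^2,\dots,s^{n-1})$. The matrices $W(s)$ and $U(\varphi(s))$ have the same first row. Hence there are continuous $b(s)$ and $M(s)$, with $M(s)$ invertible, such that
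\[
a_tW(s)=\begin{pmatrix}1&0\\e^{-nt}b(s)&M(s)\end{pmatrix}a_tU(\varphi(s)).
\]
Let $\Lambda$ be any unimodular lattice. Shah's theorem, applied to shrinking intervals around $s_0$, provides $s_i\to s_0$ and $t_i\to\infty$ with $a_{t_i}U(\varphi(s_i))\Z^n\to\Lambda$. By \eqref{vand} the set $Y$ contains ${\rm diag}(1,M(s_0))\Lambda$. Since $Y$ is invariant under homotheties, it contains every lattice.
\end{proof}

\end{document}
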